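\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gb}{\bar g}
\newcommand{\vb}{\bar v}
\newcommand{\gh}{\hat g}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\fl}{\mathrm f}
\newcommand{\ge}{\mathrm g}
\newcommand{\av}{\mathrm{av}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Linearly expanding Einstein--Euler cosmologies]
{A Short Proof of the Stability of Linearly Expanding Einstein--Euler Cosmologies}
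\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fajman, Ofner, Oliynyk and Wyatt proved that FLRW spacetimes with compact
hyperbolic slices are future stable under the Einstein--Euler equations with
$p=K\rho$, $0<K<1/3$. We give a short proof of their theorem. In a suitable wave
gauge the linearised Einstein equations become one damped wave equation for the
whole metric perturbation. The fluid is measured in norms built from the Hodge
Laplacian, so the spatial curvature drops out of its energy identity. A single
elementary lemma then controls all nonlinear terms. No transformation of the
fluid variables, Fuchsian theory, curvature corrections, or elliptic estimates
for lapse and shift are needed. The proof also shows that the fluid becomes
homogeneous.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Einstein--Euler system}
A self-gravitating perfect fluid with density $\rho>0$, pressure $K\rho$ and unit
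four-velocity $\vb$ obeys
\begin{subequations}\label{EE}
\begin{gather}
\Ric[\gb]_{\mu\nu}-\tfrac12R[\gb]\gb_{\mu\nu}=\bar T_{\mu\nu},\qquad
\bar T_{\mu\nu}=(1+K)\rho\,\vb_\mu\vb_\nu+K\rho\,\gb_{\mu\nu},\label{Ein}\\
\bar\nabla^\mu\bar T_{\mu\nu}=0.\label{Eul}
\end{gather}
\end{subequations}
We assume throughout that $0<K<1/3$. If $(M,\gamma)$ is a closed $3$-manifold
with $\Ric[\gamma]=-2\gamma$, the expanding FLRW solutions over $M$ are
\begin{equation}\label{FLRW}
\gb=-dt^2+a(t)^2\gamma,\quad \vb=\partial_t,\quad \rho=\rho_*a^{-3(1+K)},\quad
a'=\sqrt{1+\rho a^2/3}.
\end{equation}
They all approach the vacuum solution $a=t$, $\rho_*=0$, the \emph{Milne model}.
The question is whether this linear expansion prevents small perturbations from
forming shocks or collapsing.

\subsection{Previous work}
\subsubsection{Fluid stabilisation}
Brauer, Rendall and Reula \cite{BRR} found that expansion can suppress shocks.
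For the Einstein--Euler equations with accelerated expansion see \cite{RS,Ol},
which build on Ringstr\"om's wave gauge method \cite{Ri}. Linear expansion is
more delicate, and Speck \cite{Sp} showed that it fails to stabilise radiation.
For $0<K<1/3$, irrotational fluids on a linearly expanding torus were treated in
\cite{FOW}.

\subsubsection{The Milne model}
Andersson and Moncrief \cite{AM} proved vacuum stability in the constant mean
curvature (CMC), spatially harmonic gauge. Their scheme was extended to Vlasov
matter in \cite{AF}, to dust in \cite{FOfW}, and to \eqref{EE} by Fajman, Ofner,
Oliynyk and Wyatt \cite{FOOW}. The last proof combines that elliptic--hyperbolic
scheme with a nonlinear transformation of the fluid variables and a hierarchy of
energy corrections that cancel curvature terms order by order.

The same authors later shortened the fluid argument on a fixed, spatially flat
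background \cite{FOOW2}, by adding a mixed velocity--density term to the energy.
Bernhardt, Fajman and Wyatt \cite{BFW} combined such a term with a sourced wave
gauge to treat polytropic fluids near the Einstein--de Sitter model. We know of
no proof of the coupled result near the Milne model other than that of \cite{FOOW}.

\smallskip
\textit{Notation:} Greek indices take the values $0,\dots,3$ and Latin indices
the values $1,2,3$. The manifold $M$ is closed, connected and three-dimensional.

\subsection{Results and simplifications in the present paper}
We reprove Theorems 1.1 and 1.2 of \cite{FOOW}. The second is the main result.

\begin{thm}\label{thm1}
For every Riemannian metric $\gamma$ on $M$, the homogeneous solutions
$\vb=\partial_t$, $\rho=mt^{-3(1+K)}$, $m>0$, of \eqref{Eul} on the fixed
spacetime $-dt^2+t^2\gamma$ are future nonlinearly stable.
\end{thm}

\begin{thm}\label{thm2}
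Every FLRW solution \eqref{FLRW} is a future stable solution of the
Einstein--Euler equations \eqref{EE}.
\end{thm}

The precise statements are Proposition \ref{prop:fixed} for the first, and
Theorem \ref{thm:Milne} and Proposition \ref{prop:FLRW} for the second. The range
of $K$ and the regularity of the data are those of \cite{FOOW}. As there, the
density is a small relative perturbation of a constant; see Remark \ref{rem:hyp}.
The proof has three ingredients.

\subsubsection{A gauge that decouples the metric}
Put $T=\log t$ and $\gb=e^{2T}(-dT^2+\gamma+h)$. In the gauge of Definition
\ref{def:gauge}, the linearised vacuum equations for all ten components of $h$ are
\[
\ddot h+2\dot h+Lh=0,
\]
where $L$ is self-adjoint and elliptic on $M$, and $L\geq1$. The matter enters
with a factor $e^{-(1+3K)T}$. The metric therefore decays as long as the fluid
stays bounded, and it can be estimated first.

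Gauge source functions are due to Friedrich \cite{Fr}, and their use to create
damping follows \cite{Ri}. Our choice is the Milne analogue of Oliynyk's
conformal gauge \cite{Ol}. The bound $L\geq1$ is Koiso's Bochner argument
\cite{Ko,Kr}, and the corrected wave energy is of the type used in \cite{AM}.

\subsubsection{A fluid energy that does not see the curvature}
With $c=\sqrt K$ and $\kappa=1-3K>0$, the linearised Euler equations on the
background are
\[
\dot z=-c\dv u,\qquad \dot u=-c\nabla z-\kappa u .
\]
The Hodge Laplacian commutes with this system on any $(M,\gamma)$, so no curvature
terms appear in the norms it defines. A mixed term $\int\langle u,\nabla z\rangle$
passes the damping from $u$ to $z$. This device is classical for partially
dissipative systems \cite{SK}, and it is the one used in \cite{FOOW2}.

\subsubsection{One lemma for the nonlinear terms}
Both linear energies decay exponentially. Lemma \ref{lem:energy} turns each into
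a nonlinear energy, using only the symmetry of the principal part. Apart from
textbook facts on Sobolev spaces and linear equations, the only result we quote
is the local theory of symmetric hyperbolic systems.

\subsection{Conclusions}
Stability near the Milne model follows from the decay of the linearised system.
No special structure of the quadratic terms is involved. The CMC foliation plays
no part in the evolution, and we recover it at the end from the contraction
principle.

\section{The conformal Euler equations and an energy lemma}\label{sec:conf}
In this section and the next, $\gamma$ is any Riemannian metric on $M$.

\subsection{Preliminary notation}
Let $\nabla$ be the connection of $\gamma$ and $\Delta=\nabla^i\nabla_i$. Let $D$
be the connection of $\gh=-dT^2+\gamma$. We regard spacetime tensors as
collections of $T$-dependent tensors on $M$. Then $D_i=\nabla_i$, and
$D_0=\partial_T$ is written as a dot. Pointwise inner products refer to
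$dT^2+\gamma$. Integrals, $\dv$, the $H^s(M)$ norms $\|\cdot\|_s$, and the
identification of vectors with one-forms on $M$ refer to $\gamma$. We use freely
that for $s\geq2$ the space $H^s$ embeds in $C^{s-2}$, is an algebra, and is
preserved by smooth functions.

The symbol $O(X)$ denotes a smooth function of the variables at hand that
vanishes with $X$, and $O(X^2)$ one that vanishes to second order. Constants $C$,
and those implied by $\simeq$, depend only on $\gamma$, $K$ and the rate $\lambda$
in Theorem \ref{thm:Milne}.

\subsection{The conformal Euler equations}

\begin{Def}[Conformal variables]\label{def:var}
Given a constant $m>0$, write
\begin{gather*}
\gb=e^{2T}g,\qquad g=\gh+h,\qquad \vb=e^{-T}v,\qquad v=v^0\partial_T+u^i\partial_i,\\
\rho=m\,e^{(1+K)(z/c-3T)},\qquad V=(h,\nabla h,\dot h),\qquad W=(z,u).
\end{gather*}
We only consider metrics with $g_{00}<0$ and $(g_{ij})>0$. Then $g(v,v)=-1$
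determines $v^0>0$ as a smooth function of $(h,u)$. We put $v_\mu=g_{\mu\nu}v^\nu$.
\end{Def}

The following symmetric form of the equations is standard; compare \cite{Ol}.

\begin{lem}\label{lem:Euler}
The Euler equations \eqref{Eul} are equivalent to
\begin{equation}\label{eq:W}
\dot W=\Lc_\fl W-A_\fl^\mu D_\mu W+F_\fl,\qquad
\Lc_\fl(z,u)=(-c\dv u,\,-c\nabla z-\kappa u).
\end{equation}
The matrices $A_\fl^\mu$ are symmetric, depend smoothly on $(h,u)$ and vanish at
$(0,0)$. The source $F_\fl=O(V)+O(u^2)$ is a smooth function of $(V,u)$.
\end{lem}

\begin{proof}
The components of \eqref{Eul} along $\vb$ and along a vector $Y\perp\vb$ are
\[
\vb(\rho)+(1+K)\rho\dv_{\gb}\vb=0,\qquad
(1+K)\rho\,\gb(\bar\nabla_{\vb}\vb,Y)+KY(\rho)=0.
\]
The conformal change gives $\dv_{\gb}\vb=e^{-T}(\dv_gv+3v(T))$ and
$\gb(\bar\nabla_{\vb}\vb,Y)=g(\nabla^g_vv,Y)+Y(T)$. So the equations become
\[
v(z)+c\dv_gv=0,\qquad g(\nabla^g_vv,Y)+cY(z)+\kappa Y(T)=0.
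\]
The vectors $Y_j=\partial v/\partial u^j=\partial_j-(v_j/v_0)\partial_T$ span
$v^\perp$, and the chain rule gives $\nabla^g_\mu v=(D_\mu u^j)Y_j+O(Dh)$. Hence
\begin{align*}
v^\mu D_\mu z+cY_j^\mu D_\mu u^j&=O(Dh),\\
cY_i^\mu D_\mu z+g(Y_i,Y_j)v^\mu D_\mu u^j&=\kappa v_i/v_0+O(Dh).
\end{align*}
The left side is symmetric. With its coefficients evaluated at $h=0$, $u=0$, it
is $(\dot z+c\dv u,\ \dot u+c\nabla z)$. Finally
$v_i/v_0=-u_i(1+|u|^2)^{-1/2}+O(h)$.
\end{proof}

\subsection{The energy lemma}
Both the fluid and the metric will solve equations of the form
\begin{equation}\label{eq:U}
\dot U=\Lc U-A^\mu D_\mu U+F,
\end{equation}
where $\Lc$ is a fixed first order operator on $M$ and the $A^\mu$ are symmetric.
If $\|A\|_5$ is small, we can absorb $A^0\dot U$ and obtain
\begin{equation}\label{eq:dot}
\|\dot U\|_4\leq C(\|U\|_5+\|F\|_4).
\end{equation}

\begin{Def}[Admissible forms]\label{def:adm}
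A symmetric bilinear form $q$ on a closed subspace of $H^5$ is \emph{admissible} if
\[
\Big|q(U,U')-\int_M\langle\nabla^5U,\nabla^5U'\rangle\Big|\leq C\|U\|_5\|U'\|_4 .
\]
We write $q(U)=q(U,U)$. The associated \emph{energy} of a solution of \eqref{eq:U} is
\[
E=q(U)+\int_M\langle A^0\nabla^5U,\nabla^5U\rangle .
\]
\end{Def}

\begin{lem}\label{lem:energy}
Let $q$ be admissible, and let $U$ be a smooth solution of \eqref{eq:U} such that
$U$ and $\Lc U$ lie in the domain of $q$. If
$\|A\|_5+\|\dot A^0\|_{L^\infty}\leq\delta$ with $\delta$ small, then
\[
|\dot E-2q(U,\Lc U)|\leq C\big(\delta\|U\|_5+\|F\|_5\big)\|U\|_5 .
\]
\end{lem}

\begin{proof}
Put $N=\delta\|U\|_5+\|F\|_5$ and $R=\dot U-\Lc U=F-A^\mu D_\mu U$. By
\eqref{eq:dot} and the Leibniz rule,
\[
\|R\|_4+\|\nabla^5R+A^\mu D_\mu\nabla^5U\|_0\leq CN .
\]
Indeed, in a product $\nabla^jA\cdot\nabla^{5-j}DU$ with $1\leq j\leq5$ we put the
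first factor in $L^\infty$ if $j\leq3$, and the second otherwise. The remaining
term $A^i[\nabla^5,\nabla_i]U$ contains at most four derivatives of $U$.

Now $\frac{d}{dT}q(U)-2q(U,\Lc U)=2q(U,R)$. By admissibility, this differs by at
most $CN\|U\|_5$ from
\[
-2\int_M\langle A^\mu D_\mu\nabla^5U,\nabla^5U\rangle
=-\frac{d}{dT}\int_M\langle A^0\nabla^5U,\nabla^5U\rangle
+\int_M\langle(D_\mu A^\mu)\nabla^5U,\nabla^5U\rangle .
\]
The last integral is bounded by $C\delta\|U\|_5^2$.
\end{proof}

\subsection{Local existence}
We use the following classical result \cite{Ka}, \cite[Ch.~16]{Ta}. It passes
from Euclidean space to $M$ by finite speed of propagation.

\begin{thm}\label{thm:local}
Consider a system $B^\mu(T,x,U)D_\mu U=G(T,x,U)$ whose coefficients are smooth on
an open set $\mathcal O$, with $B^\mu$ symmetric and $B^0>0$. Data in $H^5$ with
values in $\mathcal O$ launch a unique maximal solution in $C^0H^5\cap C^1H^4$,
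which is smooth if the data are. It extends past any finite time up to which it
stays bounded in $H^5$ and inside a compact subset of $\mathcal O$. If it exists
on a compact interval $I$, so do the solutions with nearby data, and they depend
continuously on the data in $C^0(I,H^5)$.
\end{thm}

In particular, it suffices to prove our $H^5$ bounds for smooth data. They carry
over to $H^5$ data by density and continuous dependence.

\section{The fluid energy}\label{sec:fluid}

\subsection{Adapted Sobolev norms}
Suppose that $L$ is self-adjoint, equals $-\Delta$ up to terms of order zero, and
satisfies $L\geq1$. For integers $s\geq1$ put
\[
(U,U')_s=\int_M\langle L^sU,U'\rangle,\qquad [U]_s^2=(U,U)_s .
\]
Elliptic regularity gives $[U]_s\simeq\|U\|_s$, and the Cauchy--Schwarz inequality
gives $|(U,U')_s|\leq[U]_{s+1}[U']_{s-1}$. Since $L^s-(\nabla^s)^*\nabla^s$ has
order at most $2s-1$,
\begin{equation}\label{eq:principal}
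\Big|(U,U')_s-\int_M\langle\nabla^sU,\nabla^sU'\rangle\Big|\leq C\|U\|_s\|U'\|_{s-1}.
\end{equation}
On functions and one-forms we take $L=d^*d+dd^*+4$. This operator commutes with
$d$, so
\begin{equation}\label{eq:parts}
(u,\nabla z)_s=-(\dv u,z)_s .
\end{equation}

\subsection{The fluid energy estimate}

\begin{Def}[Fluid energy]
Let $z_\av$ be the mean of $z$ over $M$, and $W^\circ=(z-z_\av,u)$. For $\eta>0$ set
\[
q_\fl(W)=[z-z_\av]_5^2+[u]_5^2+2\eta\,(u,\nabla z)_4 .
\]
By \eqref{eq:principal} and \eqref{eq:parts} this form is admissible. We denote
the associated energy for \eqref{eq:W} by $E_\fl$.
\end{Def}

\begin{prop}\label{prop:fluid}
There are $\eta>0$ and $b\in(0,\frac12)$ with the following property. If a smooth
solution of \eqref{eq:W} satisfies
\begin{equation}\label{boot}
\|V\|_5+\|W\|_5\leq\delta
\end{equation}
with $\delta$ small, then $E_\fl\simeq\|W^\circ\|_5^2$ and
\begin{gather}
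-CE_\fl-C\|V\|_5^2\leq\dot E_\fl\leq-2bE_\fl+C\|V\|_5^2,\label{est:f}\\
|\dot z_\av|\leq C(\|W^\circ\|_5+\|V\|_5).\label{est:av}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{eq:parts} the terms $-c(z,\dv u)_5$ and $-c(u,\nabla z)_5$ cancel, and
\[
q_\fl(W,\Lc_\fl W)=-\kappa[u]_5^2-\eta c[\nabla z]_4^2
+\eta c[\dv u]_4^2-\eta\kappa(u,\nabla z)_4 .
\]
The last two terms are bounded by $\frac12\eta c[\nabla z]_4^2+C\eta[u]_5^2$.
Poincar\'e's inequality gives $\|z-z_\av\|_5\simeq\|\nabla z\|_4$. We can
therefore fix $\eta$, and then $b$, so small that
\[
q_\fl(W)\simeq\|W^\circ\|_5^2,\qquad
-Cq_\fl(W)\leq q_\fl(W,\Lc_\fl W)\leq-2b\,q_\fl(W).
\]

Neither $A_\fl^\mu$ nor $F_\fl$ contains $z$. Subtracting a constant from $z$ thus
changes neither \eqref{eq:W} nor $E_\fl$, and we may assume $W=W^\circ$ at the
time under consideration. By Lemma \ref{lem:Euler},
\[
\|A_\fl\|_5\leq C\delta,\qquad \|F_\fl\|_5\leq C\|V\|_5+C\delta\|W^\circ\|_5 .
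\]
Now \eqref{eq:dot} gives \eqref{est:av} and $\|\dot A_\fl^0\|_{L^\infty}\leq C\delta$.
Moreover $|E_\fl-q_\fl(W)|\leq C\delta q_\fl(W)$, and Lemma \ref{lem:energy} yields
\[
|\dot E_\fl-2q_\fl(W,\Lc_\fl W)|\leq C\delta E_\fl+C\|V\|_5E_\fl^{1/2}.
\]
For small $\delta$, Young's inequality gives \eqref{est:f}.
\end{proof}

\subsection{The Euler equations on fixed linearly expanding spacetimes}
The metric $-dt^2+t^2\gamma$ corresponds to $h=0$, and the homogeneous fluid to
$W=0$. Equation \eqref{eq:W} is then autonomous, so we may start at $T=0$. The
next statement is Theorem \ref{thm1}.

\begin{prop}\label{prop:fixed}
Let $h=0$ and $\|W(0)\|_5\leq\epsilon$ with $\epsilon$ small. Then the solution of
\eqref{eq:W} exists for all $T\geq0$, and
$\|z-z_\infty\|_5+\|u\|_5\leq C\epsilon e^{-bT}$ for a constant $z_\infty$ with
$|z_\infty|\leq C\epsilon$.
\end{prop}

\begin{proof}
As long as \eqref{boot} holds, Proposition \ref{prop:fluid} gives
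$\|W^\circ\|_5+|\dot z_\av|\leq C\epsilon e^{-bT}$. Hence
$\|W\|_5\leq C\epsilon\leq\delta/2$. By continuity and Theorem \ref{thm:local},
the solution and these bounds persist for all $T\geq0$. Put $z_\infty=\lim z_\av$.
\end{proof}

\section{The Einstein--Euler equations near the Milne model}\label{sec:Milne}
From now on $\Ric[\gamma]=-2\gamma$, so $\gamma$ has sectional curvature $-1$.
Initial data $(g_0,k_0,\rho_0,u_0)$ consist of the metric, the second fundamental
form, the density and the tangential part of the four-velocity. Our sign
convention gives the Milne slices $k=-t\gamma$ and mean curvature $\tau=-3/t$. By
the scaling symmetry $(\gb,\rho,\vb)\mapsto(\ell^{-2}\gb,\ell^2\rho,\ell\vb)$ of
\eqref{EE}, it suffices to perturb the slice $t=1$.

\begin{thm}\label{thm:Milne}
Let $0<K<\frac13$ and $\frac12\leq\lambda<1$. There are $\epsilon_0,b,C>0$ such
that the following holds. Let $(g_0,k_0,\rho_0,u_0)$ solve the constraint
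equations, with $\rho_0>0$, and suppose that for some constant $m>0$
\begin{equation}\label{small}
\|g_0-\gamma\|_6+\|k_0+\gamma\|_5+\|u_0\|_5+\|\log(\rho_0/m)\|_5+m
\leq\epsilon\leq\epsilon_0 .
\end{equation}
\begin{enumerate}[(i)]
\item The future development is $[0,\infty)\times M$. In the variables of
Definition \ref{def:var}, and for some constant $z_\infty$,
\[
\|h\|_6+\|\dot h\|_5\leq C\epsilon e^{-\lambda T},\qquad
\|z-z_\infty\|_5+\|u\|_5\leq C\epsilon e^{-bT}.
\]
\item It is future causally geodesically complete.
\item If the data have constant mean curvature $\tau_0$, it is foliated by Cauchy
hypersurfaces of constant mean curvature $\tau\in[\tau_0,0)$. Their induced
metrics and second fundamental forms satisfy
\[
\big\|\tfrac{\tau^2}{9}g_\tau-\gamma\big\|_6+\big\|\tfrac\tau3k_\tau-\gamma\big\|_5
\leq C\epsilon|\tau|^\lambda .
\]
For general data, such a foliation covers the complement of a compact set.
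\end{enumerate}
\end{thm}

\begin{rem}\label{rem:hyp}
This is the counterpart of \cite[Thm.~4.2]{FOOW}, where the reference metric is
$9\gamma$. The statement printed there asks of $\rho_0$ only that it be positive
and small in $H^5$. The proof, however, starts from the $H^5$ smallness of
$\log(\rho_0/m)$ for a constant $m$: this is the first bootstrap assumption of
\cite{FOOW}, taken at the initial time. So \eqref{small} is the hypothesis under
which the theorem is proved there. Such a condition is to be expected, since
\eqref{Eul} is invariant under constant rescalings of $\rho$, and a small density
alone does not keep sound waves from steepening. We make no claim about data with
large density contrast. For perturbations of \eqref{FLRW} with $\rho_*>0$ the
condition is automatic.
\end{rem}

\subsection{The gauge}

\begin{Def}[Gauge one-form and the operator $L$]\label{def:gauge}
Set
\[
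\Gamma_\nu=g^{\alpha\beta}\big(D_\alpha h_{\beta\nu}-\tfrac12D_\nu h_{\alpha\beta}\big),
\qquad Z_\nu=\Gamma_\nu-2h_{0\nu}.
\]
The gauge condition is $Z=0$. With $\chi$ the $\gamma$-trace-free part of
$h_{ij}$, define $Lh=-\Delta h+\Mc h$ by
\[
(\Mc h)_{00}=4h_{00},\qquad(\Mc h)_{0i}=2h_{0i},\qquad(\Mc h)_{ij}=4h_{ij}-6\chi_{ij}.
\]
\end{Def}

\begin{lem}\label{lem:Ricci}
We have
\[
2\big(\Ric[\gb]_{\mu\nu}-D_{(\mu}Z_{\nu)}+Z_0g_{\mu\nu}\big)
=\big(-g^{\alpha\beta}D_\alpha D_\beta h+2\dot h+\Mc h\big)_{\mu\nu}+O(V^2),
\]
where the last term is a function of $V$ alone.
\end{lem}

\begin{proof}
Write $\equiv$ for equality modulo such terms. The connections of $g$ and $\gh$
differ by
$\Gamma^\alpha_{\mu\nu}=\frac12g^{\alpha\beta}(D_\mu h_{\beta\nu}+D_\nu h_{\beta\mu}-D_\beta h_{\mu\nu})$.
We have $\Ric[g]_{\mu\nu}\equiv-2\gamma_{\mu\nu}+D_\alpha\Gamma^\alpha_{\mu\nu}-D_{(\mu}\Gamma^\alpha_{\nu)\alpha}$,
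and commuting derivatives gives
\[
\Ric[g]_{\mu\nu}\equiv-2\gamma_{\mu\nu}-\tfrac12g^{\alpha\beta}D_\alpha D_\beta h_{\mu\nu}
+D_{(\mu}\Gamma_{\nu)}
+\hat R_{\alpha(\mu}h_{\nu)}{}^\alpha-\hat R_{\mu\alpha\nu\beta}h^{\alpha\beta}.
\]
Here $\hat R_{\mu\alpha\nu\beta}=\gamma_{\mu\beta}\gamma_{\alpha\nu}-\gamma_{\mu\nu}\gamma_{\alpha\beta}$
and $\hat R_{\mu\nu}=-2\gamma_{\mu\nu}$ are the curvature tensors of $\gh$. The
$00$, $0i$ and $ij$ components of the last two terms add up to $0$, $-h_{0i}$ and
$-3\chi_{ij}$. So these terms equal $\frac12\Mc h-2h$.

Next, the conformal change of the Ricci tensor is
\[
\Ric[\gb]-\Ric[g]=-2\Hess_gT+2dT^2-(\Box_gT+2g^{00})g .
\]
We have
$(\Hess_gT)_{\mu\nu}=-\Gamma^0_{\mu\nu}\equiv D_{(\mu}h_{\nu)0}-\frac12\dot h_{\mu\nu}$,
hence $\Box_gT\equiv\Gamma_0$. Also $g^{00}\equiv-1-h_{00}$. Therefore
\[
\Ric[\gb]_{\mu\nu}-\Ric[g]_{\mu\nu}\equiv
2\gamma_{\mu\nu}-2D_{(\mu}h_{\nu)0}+\dot h_{\mu\nu}+2h_{\mu\nu}-Z_0g_{\mu\nu}.
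\]
Adding this to the formula for $\Ric[g]$ proves the lemma.
\end{proof}

\subsection{The reduced equations}
Equation \eqref{Ein} says $\Ric[\gb]=S$, where
\begin{equation}\label{eq:S}
S_{\mu\nu}=m\,e^{-(1+3K)T}e^{(1+K)z/c}\Big((1+K)v_\mu v_\nu+\tfrac{1-K}2g_{\mu\nu}\Big).
\end{equation}
We replace it by the reduced equation
\begin{equation}\label{eq:red}
\Ric[\gb]_{\mu\nu}-D_{(\mu}Z_{\nu)}+Z_0g_{\mu\nu}=S_{\mu\nu}.
\end{equation}
Write $V=(h,w,\pi)$ and $Q^{\mu\nu}=g^{\mu\nu}-\gh^{\mu\nu}$. By Lemma
\ref{lem:Ricci}, the first order form of \eqref{eq:red} is
\begin{align*}
\dot h&=\pi,\qquad\qquad \dot w^i=\nabla^i\pi-Q^{ij}(\dot w_j-\nabla_j\pi),\\
\dot\pi&=\nabla^iw_i-\Mc h-2\pi
+Q^{00}\dot\pi+2Q^{0i}\nabla_i\pi+Q^{ij}\nabla_iw_j+2S+O(V^2).
\end{align*}
The first two equations give $\partial_T(w-\nabla h)=0$, so the relation
$w=\nabla h$ is preserved. The system has the form
\begin{equation}\label{eq:V}
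\dot V=\Lc_{\mathrm g}V-A_{\mathrm g}^\mu D_\mu V+F_{\mathrm g},\qquad
\Lc_{\mathrm g}(h,\nabla h,\pi)=(\pi,\nabla\pi,-Lh-2\pi),
\end{equation}
with symmetric matrices $A_{\mathrm g}^\mu=O(h)$ depending only on $h$, and
$F_{\mathrm g}=(0,0,2S+O(V^2))$. The sources $F_\fl$ and $F_{\mathrm g}$ contain
no derivatives of $(V,W)$. Hence \eqref{eq:W} and \eqref{eq:V} together form a
symmetric hyperbolic system near $(V,W)=0$, and Theorem \ref{thm:local} applies.

\subsection{Initial data and propagation of the gauge}
At $T=0$ we set $z=\frac{c}{1+K}\log(\rho_0/m)$, $u=u_0$, $w=\nabla h$, and
\begin{equation}\label{eq:data}
\begin{gathered}
h_{0\nu}=0,\qquad h_{ij}=(g_0-\gamma)_{ij},\qquad \dot h_{ij}=-2(k_0+g_0)_{ij},\\
\dot h_{00}=-g_0^{ij}\dot h_{ij},\qquad
\dot h_{0l}=g_0^{ij}\big(\nabla_ih_{jl}-\tfrac12\nabla_lh_{ij}\big).
\end{gathered}
\end{equation}
The first line makes $\gb$ induce $(g_0,k_0)$, and the second says that $Z=0$ at
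$T=0$. By \eqref{small},
\begin{equation}\label{eq:small0}
\|V(0)\|_5+\|W(0)\|_5+m\leq C\epsilon .
\end{equation}

\begin{lem}\label{lem:gauge}
The solution of \eqref{eq:W}, \eqref{eq:V} with these data has $Z=0$, and so
solves \eqref{EE}.
\end{lem}

\begin{proof}
By the equations and Sobolev embedding, $V$ and $W$ are $C^3$ in spacetime. By
\eqref{eq:red}, the difference of the two sides of \eqref{Ein} is the trace
reversal of $D_{(\mu}Z_{\nu)}-Z_0g_{\mu\nu}$. This tensor equals
$\bar\nabla_{(\mu}Z_{\nu)}$ up to terms linear in $Z$. The Bianchi identity and
\eqref{Eul} therefore give a linear homogeneous wave equation for $Z$, with
principal part $\Box_{\gb}$. At $T=0$ we have $Z=0$, and the $0\nu$ components of
the trace reversal are $\frac12\dot Z_\nu$. These vanish by the constraints.
Uniqueness for linear wave equations gives $Z=0$.
\end{proof}

\section{Geometric energy}\label{sec:geo}

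\begin{lem}\label{lem:L}
The operator $L$ of Definition \ref{def:gauge} is self-adjoint and $L\geq1$.
\end{lem}

\begin{proof}
The splitting of $h$ into $h_{00}$, $h_{0i}$, the spatial trace and $\chi$ is
orthogonal and parallel. On these parts $\Mc$ acts by $4$, $2$, $4$ and $-2$. So
it suffices to show $\int|\nabla\chi|^2\geq3\int|\chi|^2$. In curvature $-1$ we
have $\nabla^i\nabla_l\chi_{ij}=\nabla_l\nabla^i\chi_{ij}-3\chi_{lj}$. Integrating
by parts twice,
\[
0\leq\tfrac12\int_M|\nabla_l\chi_{ij}-\nabla_i\chi_{lj}|^2
=\int_M\big(|\nabla\chi|^2-|\dv\chi|^2-3|\chi|^2\big).\qedhere
\]
\end{proof}

The inner products $(\cdot,\cdot)_s$ of Section \ref{sec:fluid} are thus available
for $h$.

\begin{Def}[Geometric energy]
Let $\theta=1-\lambda$. For $V=(h,\nabla h,\pi)$ set
\[
q_{\mathrm g}(V)=[\pi+h]_5^2+\big((L-1+\theta^2)h,h\big)_5 .
\]
Since $L-1+\theta^2\geq\theta^2L$, we have $q_{\mathrm g}(V)\simeq\|V\|_5^2$.
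Expanding gives $q_{\mathrm g}(V)=[\pi]_5^2+[h]_6^2+2(h,\pi)_5+\theta^2[h]_5^2$,
so $q_{\mathrm g}$ is admissible by \eqref{eq:principal} and
$|(h,\pi')_5|\leq[h]_6[\pi']_4$. We denote the associated energy for \eqref{eq:V}
by $E_{\mathrm g}$.
\end{Def}

\begin{prop}\label{prop:geo}
If a smooth solution of \eqref{eq:V} satisfies \eqref{boot} with $\delta$ small,
then $E_{\mathrm g}\simeq\|V\|_5^2$ and, for $T\geq-2$,
\begin{equation}\label{est:g}
|\dot E_{\mathrm g}+2E_{\mathrm g}|\leq2\theta E_{\mathrm g}+Cm^2e^{-2T}.
\end{equation}
\end{prop}

\begin{proof}
In terms of $y=\pi+h$, the operator $\Lc_{\mathrm g}$ sends $(h,y)$ to
$(y-h,\,-y-(L-1)h)$. Hence
\[
q_{\mathrm g}(V,\Lc_{\mathrm g}V)=-q_{\mathrm g}(V)+\theta^2(h,y)_5,\qquad
\theta^2|(h,y)_5|\leq\tfrac\theta2\big(\theta^2[h]_5^2+[y]_5^2\big)
\leq\tfrac\theta2q_{\mathrm g}(V).
\]
By \eqref{boot} and \eqref{eq:S},
\[
\|A_{\mathrm g}\|_5+\|\dot A_{\mathrm g}^0\|_{L^\infty}\leq C\delta,\qquad
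\|F_{\mathrm g}\|_5\leq C\delta\|V\|_5+Cme^{-T}.
\]
Thus $|E_{\mathrm g}-q_{\mathrm g}(V)|\leq C\delta q_{\mathrm g}(V)$, and Lemma
\ref{lem:energy} gives
\[
|\dot E_{\mathrm g}+2E_{\mathrm g}|\leq(\theta+C\delta)E_{\mathrm g}
+Cme^{-T}E_{\mathrm g}^{1/2}.
\]
Take $C\delta\leq\theta/2$ and apply Young's inequality.
\end{proof}

\section{Proof of global existence and stability}\label{sec:proof}

\subsection{Global existence and completeness}

\begin{proof}[Proof of Theorem \ref{thm:Milne} (i) and (ii)]
Fix $\delta$ as in Propositions \ref{prop:fluid} and \ref{prop:geo}. Consider
first smooth data for \eqref{eq:W}, \eqref{eq:V} with $w=\nabla h$ that obey
\eqref{eq:small0}. They need not solve the constraints. Let $I\ni0$ be the largest
subinterval of $[-2,\infty)$ on which the solution exists and satisfies
\eqref{boot}. (Negative times are only needed for part (iii).) Apply Gr\"onwall's
inequality to \eqref{est:g} and then to \eqref{est:f}, using the lower bounds on
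the derivatives when $T<0$. Since $b<\lambda<1$, this and \eqref{est:av} give
\begin{equation}\label{decay}
\|V\|_5\leq C\epsilon e^{-\lambda T},\qquad
\|W^\circ\|_5+|\dot z_\av|\leq C\epsilon e^{-bT}\qquad\text{on }I.
\end{equation}
Hence $\|V\|_5+\|W\|_5\leq C\epsilon\leq\delta/2$ if $\epsilon_0$ is small. By
continuity and Theorem \ref{thm:local}, $I=[-2,\infty)$. By approximation the same
holds for $H^5$ data, and in particular for \eqref{eq:data}. That solution solves
\eqref{EE} by Lemma \ref{lem:gauge}, and \eqref{decay} gives the estimates in (i).

Next consider a future inextendible causal geodesic, and let a prime denote the
affine derivative. Its tangent $P$ satisfies $|P|\leq CT'$. As $M$ is compact,
$T\to\infty$ along it. For $t=e^T$ we have
\[
\Hess_{\gb}t=t\big(\Hess_gT-dT^2+g^{00}g\big)=t\big(-\gamma+O(V)\big).
\]
Therefore $t''\leq C\epsilon e^{-\lambda T}t\,(T')^2$, that is,
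$(\log t')'\leq C\epsilon e^{-\lambda T}T'$. So $t'$ is bounded above, and
$t\to\infty$ forces the affine parameter to be unbounded. Finally, each point to
the future of the initial slice in the maximal development is reached from that
slice by a timelike geodesic of finite length. It therefore lies in
$[0,\infty)\times M$.
\end{proof}

\subsection{The CMC foliation}
We look for the leaves as graphs $\{T=\sigma+f(x)\}$, with $\sigma>-1$ and $f$
small. Write $V_{\sigma,f}(x)=V(\sigma+f(x),x)$, and likewise for other fields.
The next lemma shows that restriction to a graph loses no derivatives.

\begin{lem}\label{lem:trace}
If $\|f\|_7$ is small, then
$\|V_{\sigma,f}\|_5+\|h_{\sigma,f}\|_6\leq C\epsilon e^{-\lambda\sigma}$.
\end{lem}

\begin{proof}
We may assume that $(V,W)$ is smooth. Indeed, the smooth approximations above
converge locally uniformly, and Sobolev bounds survive uniform limits. Solve
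\eqref{eq:W} and \eqref{eq:V} for $\dot W$ and $\dot V$, and differentiate
repeatedly in $T$. By \eqref{decay} and \eqref{eq:S},
\[
\|\partial_T^jW\|_{5-j}\leq C,\qquad
\|\partial_T^jV\|_{5-j}\leq C\epsilon e^{-\lambda T}\qquad(0\leq j\leq5).
\]
Write \eqref{eq:V} as $B^\mu D_\mu V=O(V)+(0,0,2S)$, with $B^\mu$ symmetric and
$B^0=1+A_{\mathrm g}^0$. The Leibniz rule, used as in Lemma \ref{lem:energy},
gives $\|B^\mu D_\mu D^lV\|_0\leq C\epsilon e^{-\lambda T}$ for $l\leq5$. Hence
the current $J^\mu=\sum_{l\leq5}\langle B^\mu D^lV,D^lV\rangle$ satisfies
\[
\int_M\big(|J^0|+|D_\mu J^\mu|\big)\leq C\epsilon^2e^{-2\lambda T}.
\]
The divergence theorem on $\{\sigma-1\leq T\leq\sigma+f\}$ now yields
\[
\frac12\sum_{l\leq5}\int_M\big|(D^lV)_{\sigma,f}\big|^2
\leq\int_M(J^0-J^i\nabla_if)_{\sigma,f}\leq C\epsilon^2e^{-2\lambda\sigma}.
\]
As $f$ is bounded in $C^5$, the chain rule gives the estimate for $V_{\sigma,f}$.
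The one for $h_{\sigma,f}$ follows from
$\nabla(h_{\sigma,f})=w_{\sigma,f}+\nabla f\otimes\pi_{\sigma,f}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Milne} (iii)]
Let $\tilde g$ and $\tilde k$ be the metric and second fundamental form of the
graph, pulled back to $M$, and put $\xi=(f,\nabla f,\nabla^2f)$. Since
$\gb=e^{2\sigma}e^{2(T-\sigma)}(\gh+h)$, the tensor $e^{-2\sigma}\tilde g$ is a
smooth function of $(f,\nabla f,h_{\sigma,f})$, and $e^{-\sigma}\tilde k$ is a
smooth function of $(\xi,V_{\sigma,f})$. These functions do not depend on
$\sigma$. For $V=0$ they are
\begin{equation}\label{eq:graph}
e^{-2\sigma}\tilde g=e^{2f}(\gamma-df^2),\qquad
e^{-\sigma}\tilde k=-\frac{e^f(\gamma-df^2+\nabla^2f)}{\sqrt{1-|\nabla f|^2}} .
\end{equation}
Taking the trace, we find for general $V$
\[
e^\sigma\tr_{\tilde g}\tilde k=-3+(3-\Delta)f-\mathcal R(\xi,V_{\sigma,f}),\qquad
\mathcal R(\xi,V)=O(\xi^2)+O(V).
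\]
So the graph has mean curvature $\tau=-3e^{-\sigma}$ exactly when
\[
f=\Phi(\sigma,f):=(3-\Delta)^{-1}\mathcal R(\xi,V_{\sigma,f}).
\]

By the equations and \eqref{decay}, the spacetime $C^3$ norm of $V$ is at most
$C\epsilon$. Hence $V_{\sigma,f}\in C^2\subset H^2$ is a $C^1$ function of
$\sigma$ and of small $f\in H^4\subset C^2$, with value and derivative bounded by
$C\epsilon$. It follows that $\Phi$ is a $C^1$ map into $H^4$, with
\[
\|\Phi(\sigma,0)\|_4+\|\partial_\sigma\Phi\|_4\leq C\epsilon,\qquad
\|\partial_f\Phi\|_{H^4\to H^4}\leq C(\|f\|_4+\epsilon).
\]
Thus $\Phi(\sigma,\cdot)$ is a $\frac12$-contraction of a fixed small ball in
$H^4$. Its unique fixed point $f_\sigma$ is $C^1$ in $\sigma$, and
$\|\partial_\sigma f_\sigma\|_4\leq C\epsilon$.

By Lemma \ref{lem:trace},
$\|\Phi(\sigma,f)\|_7\leq C_1(\|f\|_7^2+\epsilon e^{-\lambda\sigma})$ when
$\|f\|_7$ is small. So $\Phi(\sigma,\cdot)$ preserves the set
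$\{\|f\|_7\leq2C_1\epsilon e^{-\lambda\sigma}\}$. This set is closed in $H^4$, and
hence contains $f_\sigma$. Lemma \ref{lem:trace} and \eqref{eq:graph} now give
\[
\|e^{-2\sigma}\tilde g-\gamma\|_6+\|e^{-\sigma}\tilde k+\gamma\|_5
\leq C\epsilon e^{-\lambda\sigma},
\]
which is the estimate in (iii).

Since $\partial_\sigma(\sigma+f_\sigma)\geq\frac12$, the graphs foliate an open
set containing $[0,\infty)\times M$. They are spacelike graphs over $M$, hence
Cauchy hypersurfaces. If the data have constant mean curvature
$\tau_0=-3e^{-\sigma_0}$, then $|\sigma_0|\leq C\epsilon$ and the constant
$-\sigma_0$ is a fixed point of $\Phi(\sigma_0,\cdot)$. By uniqueness, the leaf
$\sigma=\sigma_0$ is the initial slice.
\end{proof}

\subsection{FLRW models of arbitrary density}
Theorem \ref{thm:Milne} covers the Milne model. The following proposition
completes the proof of Theorem \ref{thm2}.

\begin{prop}\label{prop:FLRW}
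Fix a solution \eqref{FLRW} with $\rho_*>0$ and one of its homogeneous slices.
Consider solutions of the constraints that are sufficiently close to the data of
that slice in $H^6\times H^5\times H^5\times H^5$. Their developments contain a
later Cauchy hypersurface whose data, after rescaling, satisfy \eqref{small}. In
particular they are future causally geodesically complete and have the
asymptotics of Theorem \ref{thm:Milne}.
\end{prop}

\begin{proof}
With $T=\log a$ and $m=\rho_*$, the FLRW solution is $W=0$,
$h^*=(1-(a')^{-2})dT^2$. Let $T=T_0$ be the given slice. After scaling with
$\ell=a$, the data on a slice are $(\gamma,-a'\gamma,a^2\rho,0)$. Now
$a^2\rho\to0$ and $a'\to1$ as $T\to\infty$. So at some $T_1>T_0$ these data
satisfy \eqref{small} with $\epsilon=\epsilon_0/2$, the constant there being
$a^2\rho$.

It remains to apply Cauchy stability on $[T_0,T_1]$. Replace $Z[h]$ by
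$Z[h]-Z[h^*]$ in \eqref{eq:red}. This only adds a smooth function of $(T,h)$ to
$F_{\mathrm g}$. The FLRW solution solves the new system, which is symmetric
hyperbolic near it. Give the perturbed data the FLRW lapse and zero shift, and
determine $\dot h_{0\nu}$ from the new gauge condition as in \eqref{eq:data}. By
Theorem \ref{thm:local}, the solution exists on $[T_0,T_1]$ and $(V,W)$ stays as
close as we like to the FLRW values in $H^5$. It solves \eqref{EE} by the proof of
Lemma \ref{lem:gauge}. Its rescaled data at $T_1$ therefore satisfy \eqref{small}.
\end{proof}

\end{document}
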